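\documentclass[page-classic]{epl2}

\usepackage{amsmath}

\title{No linear regularization of Tsallis' divergences obeys the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Regularized nonextensive statistics and the second law}
\shortauthor{}
\institute{}

\abstract{The $q$-exponential distribution of $N$ classical particles in $D$ dimensions cannot be normalized unless $q<1+2/ND$. Lutsko and Boon ({\it arXiv:1402.0088}) left open whether the $q$-Laplace prescription, which gives finite results beyond this bound, can support a consistent thermodynamics. We answer the question for all linear prescriptions at once, by determining those for which heat has an integrating factor. No probability distribution, entropy formula or definition of temperature is assumed. The bound then follows from the second law alone, so that no subtraction, cut-off or analytic continuation can evade it. The $q$-Laplace prescription admits a heat engine of unit efficiency for every $N$ and every $1<q<2$.}

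\begin{document}

\maketitle

In nonextensive statistical mechanics \cite{Tsallis88,TMP}, the equilibrium state is obtained by extremizing
\begin{equation}
S_q=\frac{1}{q-1}\left(1-\int p^{q}(X)\,dX\right)
\end{equation}
at given mean energy, $X$ being a point in phase space. For $q>1$ one finds a power law, $p\propto(a+H)_+^{-1/(q-1)}$, where $H$ is the Hamiltonian, $a$ collects the Lagrange multipliers, and $(t)_+^s$ stands for $t^s$ if $t>0$ and for zero if not. A state of energy $E$ therefore enters averages with the weight
\begin{equation}
w(E)=(a+E)_+^{-1-\rho}\,. \label{w}
\end{equation}
Here $\rho=1/(q-1)$ for the escort averages of \cite{TMP} and $\rho=(2-q)/(q-1)$ for ordinary averages. Lutsko and Boon \cite{LutskoBoon} pointed out that the momentum integrals diverge unless $q$ is very close to one. In the present notation, convergence requires
\begin{equation}
\rho>\nu\equiv ND/2\,, \label{bound}
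\end{equation}
which reads $q<1+2/ND$ for escort averages and $q<1+2/(ND+2)$ for ordinary ones.

Two ways around this bound have been proposed. Plastino and Rocca \cite{PR} expand the density of states in powers of $E$ and replace the divergent integral of each power by its $q$-Laplace transform,
\begin{equation}
L_\theta[E^{s-1}]=\int_0^\infty E^{s-1}\left(1+(q-1)\,\theta\,E^{1+(s-1)(q-1)}\right)^{\frac{1}{1-q}}dE\,, \label{qL}
\end{equation}
where $1<q<2$ and $\theta>0$ is their inverse temperature. Lutsko and Boon \cite{Comment} objected, among other things, that the distribution is still not normalizable and that a standard relation between free and internal energies fails. The reply \cite{Reply} was that no distribution is needed and that a different free energy should be used. Later work turned to dimensional regularization \cite{RPF,Poles,Zamora}, and read the resulting negative energies and specific heats as signs of binding. Since the disagreement turns on definitions, it calls for a test that involves neither a distribution nor a chosen entropy.

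Such a test is Boltzmann's: the heat, computed from energy and mechanical work, must have an integrating factor. Campisi and Bagci \cite{CB} showed that the Tsallis ensemble passes it when its integrals exist. Kozlov \cite{Kozlov} studied the conditions that thermodynamics places on densities $f(\beta H)$. Gao \cite{Gao} derived the Boltzmann distribution, and indicated a Tsallis variant, by assuming a probability distribution whose parameter is the thermodynamic temperature. These works concern genuine probability distributions and do not cover regularized divergent integrals. Here we drop the distribution, leave the integrating factor free, and find all solutions.

We fix $N$ and $D$ and consider Hamiltonians $H=\sum_i\mathbf{p}_i^2/2m+V$, with $V\geq0$ and in units where $2\pi m=k_B=1$. Let $M(v)$ be the volume of the region of configuration space in which $V\leq v$. For a confined system, $M$ is nonnegative, nondecreasing, right-continuous and bounded on $[0,\infty)$; we call such an $M$ a volume function. The ideal gas in a unit box has $M=1$. Every nonzero volume function occurs: leave $N-1$ particles free in the unit box and put the last one in the central potential $u(r)=\inf\{v\geq0:M(v)\geq|B_r|\}$, where $|B_r|$ is the volume of the ball of radius $r$. The measure $dM$ is understood to include the atom $M(0)\delta_0$. With the notation
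\[
I^\nu[\mu](E)=\frac{1}{\Gamma(\nu)}\int(E-v)_+^{\nu-1}\,d\mu(v)\,,
\]
integration over the momenta gives the phase volume $\Omega(E)$ and the density of states $g=\Omega'$ as
\begin{equation}
\Omega=I^\nu[M\,dv]\,,\qquad g=I^\nu[dM]\,,\qquad Eg=\nu\,\Omega+I^\nu[v\,dM]\,. \label{g}
\end{equation}

By a {\it prescription} we mean a family of real linear functionals $L_\theta$, labelled by a parameter $\theta$ in an open interval and defined on the span of the functions (\ref{g}). It replaces the integral $\int w(E)(\cdots)\,dE$, so that a function $A$ of the energy has the average $L_\theta[Ag]/L_\theta[g]$. It may depend on $N$ and $D$, and it need not be positive or continuous in its argument. (In the Tsallis formalism the value of $a$ is tied to the system by self-consistency, but this only relabels the states.) We put $\ell[\mu]=L_\theta[I^\nu[\mu]]$ and
\begin{equation}
Z=\ell[dM]=L_\theta[g]\,,\qquad W=\ell[M\,dv]=L_\theta[\Omega]\,,\qquad P=\ell[v\,dM]\,. \label{ZWP}
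\end{equation}
These are linear in $M$, so they extend to differences of volume functions, that is, to all right-continuous functions of bounded variation. By (\ref{g}) the internal energy is $U=(\nu W+P)/Z$, of which $P/Z$ is the potential part. If $H$ depends on a parameter $\lambda$, the mean of the force $-\partial_\lambda H$ over an energy shell is $\partial_\lambda\Omega/g$. This is a function of the energy, and averaging it gives the heat
\begin{equation}
\delta Q=dU+Z^{-1}L_\theta[\partial_\lambda\Omega]\,d\lambda\,. \label{heat}
\end{equation}

Three conditions are included in the definition of a prescription. (i) For each $f$, $L_\theta[f]$ is of class $C^2$ in $\theta$. (ii) The ideal gas has $Z\neq0$ and an energy $U_0\neq0$ with $dU_0/d\theta\neq0$. (iii) At no $\theta$ does $P$ vanish for all systems. By (ii) we may normalize $L_\theta$ so that $Z[1]=1$, and label the states by $\beta=\nu/U_0$, whose sign is not assumed. Then $W[1]=1/\beta$ and $P[1]=0$. We say that the prescription {\it obeys the second law} if, on every finite family $M=\sum_jc_jM_j$ with parameters $c_j>0$, and near every state with $Z\neq0$, one has $\delta Q=\tau\,dS$ for some $\tau\neq0$ of class $C^1$ and some $S$ of class $C^2$.

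Our main result is the following. {\it A prescription obeys the second law if and only if $\beta>0$ and there is a constant $\gamma<1/3$, independent of $\beta$, such that}
\begin{equation}
\ell[\mu]=\int\varphi\,d\mu\,,\qquad \varphi(v)=(1-\gamma\beta v)_+^{\frac1\gamma-1}\,. \label{main}
\end{equation}
Here and below, expressions at $\gamma=0$ are understood as limits. Thus the second law by itself restores a positive, normalizable distribution $\varphi(V)$ on configuration space. The restriction $\gamma<1/3$ comes only from the smoothness required in (i).

The result is proved in points 1--6 below. Points 7 and 8 draw the consequences for the proposed regularizations.

\begin{enumerate}

\item {\it If an integrating factor exists, the inverse kinetic temperature is one.} Take a family $M=\sum_jc_jM_j$ with coordinates $(c_j,\theta)$. Equation (\ref{heat}) becomes
\begin{equation}
\delta Q=dU+Z^{-1}\left(dW-\partial_\theta W\,d\theta\right), \label{heat2}
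\end{equation}
and $\delta Q=\tau\,dS$ implies $\delta Q\wedge d\,\delta Q=0$. Where $ZW\neq0$, define
\[
T=W/Z\,,\qquad x=P/W\,,\qquad y=\partial_\theta W/W\,.
\]
We use the classical fact that a symmetry of an integrable form supplies an integrating factor (see \cite{Belgiorno} for its use in thermodynamics). The form $\delta Q$ is invariant under a common rescaling of the $c_j$. Let $\iota$ denote contraction with the generator $\sum_jc_j\,\partial/\partial c_j$. Then $\iota\,\delta Q=T$, and Cartan's formula gives $\iota\,d\,\delta Q=-dT$. Hence
\[
\iota\,(\delta Q\wedge d\,\delta Q)=T\,d\,\delta Q-dT\wedge\delta Q=T^2\,d(\delta Q/T)\,,
\]
so the second law requires $\delta Q/T$ to be closed. Inserting $U=(\nu+x)T$ in (\ref{heat2}), we have for any linear rule
\begin{align}
\delta Q/T&=dx+(\nu+x)\,d\ln|T|+d\ln|W|-y\,d\theta\,, \label{form}\\
d(\delta Q/T)&=dx\wedge d\ln|T|+d\theta\wedge dy\,. \label{curl}
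\end{align}

\item {\it All systems satisfy one linear equation of state.} At fixed $\theta$ we have $\delta Q=dU+dW/Z$ with $U=(\nu W+P)/Z$, and therefore
\[
\delta Q\wedge d\,\delta Q=-Z^{-3}\,dP\wedge dZ\wedge dW\,.
\]
(Conditions of functional dependence between two such quantities appear in \cite{Kozlov,Gao}.) Suppose that the vectors $(Z,W,P)$ of all systems spanned three dimensions. The vector of the ideal gas could then be completed to a basis by those of two systems $M_1$ and $M_2$. The three-form would not vanish on the family $c_0+c_1M_1+c_2M_2$, contrary to the second law. So a nontrivial relation $\alpha_1Z+\alpha_2W+\alpha_3P=0$ holds for all systems.

If $\alpha_2=0$, the ideal gas gives $\alpha_1=0$, which contradicts (iii). We can therefore solve for $W$, and the ideal gas fixes the coefficient of $Z$:
\begin{equation}
\beta W=Z-\gamma\beta P\,. \label{eos}
\end{equation}
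The number $\gamma=\gamma(\beta)$ is the same for all systems, and is of class $C^2$ by (i) and (iii). By linearity, every right-continuous $F$ of bounded variation satisfies
\begin{equation}
\ell\left[(1-\gamma\beta v)\,dF-\beta F\,dv\right]=0\,. \label{stein}
\end{equation}

\item {\it The parameter $\beta$ is positive.} Suppose that $\beta<0$ and take
\begin{equation}
F(v)=(1-\gamma\beta v)_+^{-1/\gamma}\,. \label{res}
\end{equation}
Whatever the value of $\gamma$, this function is absolutely continuous and decreases from $F(0)=1$ to zero. It is thus the difference between the volume functions $1$ and $1-F$. Since $(1-\gamma\beta v)F'=\beta F$ almost everywhere, the measure in (\ref{stein}) reduces to its atom $\delta_0$. Equation (\ref{stein}) then gives $Z[1]=\ell[\delta_0]=0$, whereas $Z[1]=1$.

The system that produces the contradiction is an ordinary one. For $\gamma>0$, $M=1-F$ describes an ideal gas in which one particle is repelled from a wall by the potential $(z^{-\gamma}-1)/(\gamma|\beta|)$, $0<z\leq1$.

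\item {\it The equation of state determines $W$.} We solve (\ref{stein}) for a prescribed source, as in Stein's method in probability \cite{Stein}. Let $v_t$ be the solution of $\dot v_t=1-\gamma\beta v_t$ with $v_0=v\geq0$. For $t\geq0$ it stays in $[0,\infty)$ and is a continuous increasing function of $v$. Given a volume function $M$, put
\[
F(v)=\int_0^\infty e^{-\beta t}M(v_t)\,dt\,.
\]
Because $\beta>0$, this is again a volume function. The identity $F(v_s)=e^{\beta s}\int_s^\infty e^{-\beta t}M(v_t)\,dt$ shows that $F$ is locally Lipschitz wherever $1-\gamma\beta v\neq0$, and that $(1-\gamma\beta v)F'=\beta F-M$ almost everywhere. A possible jump of $F$ at $v=1/(\gamma\beta)$ is cancelled by the factor $1-\gamma\beta v$. Hence, as measures,
\[
(1-\gamma\beta v)\,dF-\beta F\,dv=F(0)\,\delta_0-M\,dv\,,
\]
and (\ref{stein}) yields $W[M]=F(0)$. Along the orbit that starts at $v=0$ one has $e^{-\beta t}dt=\varphi(v)\,dv$, so $W=\int M\varphi\,dv$. Exchanging the order of integration, we obtain
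\begin{equation}
Y\equiv\beta W=\int(1-\gamma\beta v)_+^{1/\gamma}\,dM(v)\,. \label{Y}
\end{equation}

\item {\it The index $\gamma$ is constant, and $P$ and $Z$ are determined.} We now take $\theta=\beta$ and let it vary. By (\ref{eos}), $1/T=\beta(1+\gamma x)$, so the vanishing of (\ref{curl}) reads
\begin{equation}
d\beta\wedge\left[\left(\frac1\beta+\frac{\gamma'x}{1+\gamma x}\right)dx+dy\right]=0\,, \label{mixed}
\end{equation}
with $\gamma'=d\gamma/d\beta$. Consider the family $c_0+c_1M$, with $M$ arbitrary. At fixed $\beta$, move along the segment $c_0=1-c_1Y[M]$ with $c_1>0$ small. There $W=1/\beta$, $Z\neq0$, $x=c_1\beta P[M]$ and $y=-1/\beta+c_1\partial_\beta Y[M]$. Equation (\ref{mixed}) requires
\[
\partial_\beta Y[M]=-\left(1+\frac{\beta\gamma'x}{1+\gamma x}\right)P[M]
\]
for all small $c_1$. The left side does not depend on $c_1$. Choosing $M$ with $P[M]\neq0$ therefore gives $\gamma'=0$, and then $P=-\partial_\beta Y$ for every $M$.

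By (i), $Y$ must consequently be of class $C^3$ in $\beta$. If $\gamma>0$ and $dM=\delta_0+\delta_{b}$, then $Y=1+(1-\gamma\beta b)_+^{1/\gamma}$. This is $C^3$ for every $b>0$ only if $1/\gamma>3$, so $\gamma<1/3$. For such $\gamma$, the first three $\beta$-derivatives of the integrand of (\ref{Y}) are continuous and bounded in $v$, locally uniformly in $\beta$. Differentiating under the integral sign and using (\ref{eos}),
\[
P=\int v\,\varphi\,dM\,,\qquad Z=Y+\gamma\beta P=\int\varphi\,dM\,.
\]
Together with $W=\int M\varphi\,dv$, this proves (\ref{main}).

\item {\it Conversely, each of the rules (\ref{main}) obeys the second law.} The map $I^\nu$ is injective, as one sees by Laplace transformation, so (\ref{main}) defines $L_\beta$. The integrals (\ref{ZWP}) converge, and $Y=\beta W$ is given by (\ref{Y}), with $P=-\partial_\beta Y$ and $Z=Y+\gamma\beta P$. Condition (i) holds by the bounds just noted, and (ii) and (iii) are immediate. Wherever $Z\neq0$, both $Z$ and $Y$ are positive, $1/T=\beta(1+\gamma x)$ and $y=-(1+x)/\beta$. Equation (\ref{form}) then becomes $\delta Q=T\,dS$ with
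\begin{equation}
S=\nu\ln T+\ln Y+\gamma^{-1}\ln(1+\gamma x)\,.
\end{equation}
This completes the proof. For convergent Tsallis ensembles, this converse is the result of \cite{CB}.

The solutions are easily identified. The case $\gamma=0$ is the canonical ensemble. For $\gamma>0$, $\varphi$ is the configurational weight of a microcanonical system with $2/\gamma$ momenta (not necessarily an integer number), and it has no tail. For $\gamma<0$, the identity
\begin{equation}
\frac1{\Gamma(\nu)}\int_v^\infty\frac{(E-v)^{\nu-1}}{(a+E)^{1+\rho}}\,dE=\frac{\Gamma(1+\rho-\nu)}{\Gamma(1+\rho)}\,(a+v)^{\nu-\rho-1} \label{beta}
\end{equation}
shows that $L_\beta$ is proportional to the convergent integral with weight (\ref{w}), where $a=1/(|\gamma|\beta)$ and $\rho=\nu+1/|\gamma|$.

\item {\it The bound (\ref{bound}) holds for every regularization.} Suppose that, at some $\theta$, one has $L_\theta[f]=C\int wf\,dE$ with $C\neq0$ for all smooth $f$ of compact support in some open interval $J$ of energies $E>\max(0,-a)$. The interval may be arbitrarily short. Any linear treatment of the high-energy divergence that leaves finite energies alone has this property. Examples are a cut-off, a subtraction, and analytic continuation with any linear rule at its poles. We claim that {\it if the prescription obeys the second law, then $a>0$, $\rho>\nu$, and $L_\theta$ is proportional to the unmodified, convergent Tsallis integral.}

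For such an $f$, choose an integer $n>\nu$ and put $F=I^{n-\nu}[f^{(n)}dv]$, so that $I^\nu[F\,dv]=f$. The function $F$ is smooth, vanishes to the left of the support of $f$, and has $F'=O(v^{-\nu-2})$ at infinity. It is therefore of bounded variation, and
\[
W[F]=C\int wf\,dE\,,\qquad Z[F]=C\int wf'\,dE=C(1+\rho)\int\frac{wf}{a+E}\,dE\,.
\]
By (\ref{g}), the same $F$ satisfies
\begin{equation}
aZ+P+(\nu-\rho)W=C\int\frac{d}{dE}\left[(a+E)^{-\rho}f\right]dE=0\,. \label{teos}
\end{equation}
Since $1+\rho>0$, two nonzero functions $f\geq0$ supported in disjoint subintervals of $J$ give different ratios $Z/W$. Their vectors $(Z,W,P)$ thus span a plane, which must be both the plane (\ref{eos}) and the plane (\ref{teos}). Comparing coefficients, we find $a\neq0$ and
\begin{equation}
\gamma\beta=-1/a\,,\qquad\beta=(\rho-\nu)/a\,. \label{match}
\end{equation}
If $a<0$, then $\varphi$ vanishes for $v\geq-a$ and $F$ vanishes for $v\leq-a$. Equation (\ref{main}) would give $W[F]=0$, which is false for these $f$. Hence $a>0$, and $\beta>0$ gives $\rho>\nu$. The rest of the claim follows from (\ref{beta}).

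Excluding the wall potential of point 3 does not help. If $ND$ is even, $F=f^{(\nu)}$ has compact support and is a difference of volume functions of bounded potentials. The derivation of (\ref{eos}) and (\ref{match}) then needs the second law for bounded potentials only, and it gives
\[
U_0=\frac{\nu a}{\rho-\nu}\,.
\]
For $a>0$ and $\rho<\nu$ this is negative, like the oscillator energy obtained by analytic continuation in \cite{Poles}. The sign is thus independent of the scheme. It cannot be attributed to binding, because $U_0$ is the kinetic energy of free particles.

\item {\it The $q$-Laplace prescription allows a perpetual motion of the second kind.} The rule (\ref{qL}) acts only on powers of $E$ and does not agree with (\ref{w}), so we test it directly within its own domain. Take $M=c_0+c_1v$. For $D=2$ this is an ideal gas with one particle in a harmonic trap with a flat bottom. Write $k=1/(q-1)>1$. The integrand of (\ref{qL}) decays as $E^{-k}$, so the numbers $\ell_j=L_\theta[E^{\nu+j-1}]/\Gamma(\nu+j)$ are finite and positive. Rescaling $E$ shows that
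\[
\ell_j\propto\theta^{-e_j}\,,\qquad e_j=k-\frac{k(k-1)}{k+\nu+j-1}\,,\qquad j=0,1,2\,.
\]
Now $Z=c_0\ell_0+c_1\ell_1$, $W=c_0\ell_1+c_1\ell_2$ and $P=c_1\ell_2$, so that $(x,\theta,\ln W)$, with $0<x<1$, are global coordinates on the states. With $\kappa_j=\ell_j/\ell_{j+1}$,
\[
1/T=(1-x)\kappa_0+x\kappa_1\,,\qquad y=\partial_\theta\ln\ell_1-x\,\partial_\theta\ln\kappa_1\,.
\]
By (\ref{form}), $\delta Q/T=d\ln W+\sigma$, where $\sigma$ is a one-form in $x$ and $\theta$ alone. Equation (\ref{curl}) gives
\begin{equation}
d\sigma=(1-x)\,\kappa_0T\,\partial_\theta\ln\frac{\kappa_0}{\kappa_1}\;d\theta\wedge dx=\Delta\,\frac{(1-x)\,\kappa_0T}{\theta}\;d\theta\wedge dx\,, \label{contact}
\end{equation}
where
\[
\Delta=2e_1-e_0-e_2=\frac{2k(k-1)}{(k+\nu-1)(k+\nu)(k+\nu+1)}>0\,.
\]
Hence $\delta Q\wedge d\,\delta Q=T^2\,d\ln W\wedge d\sigma$ vanishes nowhere. No entropy and temperature exist near any state, whichever free energy is adopted.

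Moreover, any two states are joined by an adiabat. Indeed, every path in the $(x,\theta)$ plane lifts to an adiabat through $d\ln W=-\sigma$, so the required $x$ and $\theta$ can be reached. A small loop then changes $\ln W$ by $-\iint d\sigma$. By (\ref{contact}) this change takes all sufficiently small values of either sign, and repeating the loop produces any required value.

Finally, at $c_1=0$ the energy is $U=\nu\ell_1/\ell_0\propto\theta^{e_0-e_1}$, with $e_1>e_0$. For given $\theta_1<\theta_2$ and small enough $c_1/c_0>0$, we therefore have $\partial_\theta U<0$ on $[\theta_1,\theta_2]$. Heat the system at fixed Hamiltonian from $\theta_2$ to $\theta_1$, and return to the initial state along an adiabat. This cycle absorbs heat, rejects none, and converts all of it into work.

\end{enumerate}

In conclusion, we have determined all linear one-parameter prescriptions that obey the second law for confined classical systems with given $N$ and $D$. The only ones with a power-law tail are the Tsallis ensembles that converge without regularization, and their index cannot depend on temperature. The restriction $q<1+2/ND$, first found as a condition for an integral to exist, is thus also a condition for an entropy to exist. The question left open in \cite{Comment} has a negative answer for every $N$ and every $1<q<2$. Rules that are nonlinear in the density of states, or that adjust a second parameter to the system as in \cite{Campisi}, lie outside this analysis. Apart from the nondegeneracy and smoothness conditions (i)--(iii), a general theory that goes beyond the bound must either be of that kind or abandon the mechanical definition of work.

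\end{document}
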